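\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newcommand{\bff}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Lef}{\mathcal{L}}
\newcommand{\oo}{\mathfrak{o}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{intTheorem}{Theorem}
\newtheorem{Theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[lem]{Remark}

\title{On Degenerate Whittaker Models for Cuspidal Representations of Classical Groups over Finite and Local Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
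\maketitle

\begin{abstract}
Gorodetsky and Hazan showed that the twisted Jacquet module of type $(n^k)$ of a cuspidal representation of $\GL_{kn}(\bff_q)$ is a (virtual) cuspidal representation of $\GL_n(\bff_q)$ tensored with a power of the Steinberg representation. We extend this identity to the symplectic, non-split even orthogonal and odd unitary groups, for the cuspidal representations attached to Coxeter tori. We then prove it over non-Archimedean local fields, for the corresponding supercuspidal representations of depth zero in all four families. For linear, symplectic and unitary groups and all but the smallest values of $k$, we prove it for every generic supercuspidal representation. The main tool is a geometric formula for twisted Jacquet modules of Coxeter characters, valid in every finite reductive group.
\end{abstract}

\section{Introduction}
Let $F$ be a finite field or a non-Archimedean local field, and let $q$ be the size of $F$, respectively of its residue field. Representations are complex and smooth, and $\ind$ denotes compact induction. If $\psi$ is a character of a unipotent subgroup $N$, the twisted Jacquet module $\pi_{N,\psi}$ is the largest quotient of $\pi$ on which $N$ acts by $\psi$.

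Our starting point is the following theorem, due to Prasad \cite{P1} for $k=2$ and to Gorodetsky and Hazan in general.

\begin{Theorem}[{\cite[Thm.~1]{GH}}]\label{thmGH}
Let $\pi_\theta$ be the cuspidal representation of $\GL_{kn}(\bff_q)$ attached to a regular character $\theta$ of $\bff_{q^{kn}}^*$, and let $\theta'$ be the restriction of $\theta$ to $\bff_{q^n}^*$. For a non-degenerate character $\psi$ of the unipotent radical $N$ of type $(n^k)$,
\[
(\pi_\theta)_{N,\psi}\cong\pi_{\theta'}\otimes\St^{k-1}
\]
as representations of $\GL_n(\bff_q)$.
\end{Theorem}

If $\theta'$ is not regular, $\pi_{\theta'}$ must be read as a virtual representation. Balasubramanian, Kaipa and Khurana \cite{BKK} have since determined all twisted Jacquet modules of $\pi_\theta$ along maximal parabolic subgroups. They note that the problem is open for many classical groups. The analogue of Theorem \ref{thmGH} over a local field is raised in \cite{GH}, and for $k=2$ in \cite[\S3]{P2} and \cite[\S1.4]{BKK}. In \cite{P2} Prasad also asks for a geometric proof over finite fields. This paper addresses these three questions.

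Let $W$ be a vector space of dimension $n$ over a field $E$, and fix $j\ge1$. We consider four cases.
\begin{itemize}
\item[(L)] $E=F$, and $W$ carries no form.
\item[(S)] $E=F$, and $W$ is symplectic.
\item[(O)] $E=F$, $n$ is even, and $W$ is orthogonal of Witt index $n/2-1$.
\item[(U)] $E/F$ is quadratic (unramified if $F$ is local), $n$ is odd, and $W$ is hermitian.
\end{itemize}
In case (L) put $k=j+1$, $V=W^k$, $G=\GL(V)$ and $H=\GL(W)$. In the other cases assume that $q$ is odd and, if $F$ is local, that $W$ has a self-dual lattice. Put $k=2j+1$, give $V=W^k$ the form $\sum_i\langle v_i,v'_{k+1-i}\rangle$, and let $G$ and $H$ be the symplectic, special orthogonal or unitary groups of $V$ and $W$.

The block upper triangular matrices in $G$ form a parabolic subgroup $P=MN$. The first $j+1$ diagonal blocks identify $M$ with $\GL(W)^j\times H$. For $x\in N$ let $X_i$ be the block of $x$ in position $(i,i+1)$. Fix a nontrivial character $\psi_0$ of $E$ and put
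\begin{equation}\label{psidef}
\psi(x)=\psi_0\Big(\sum_{i=1}^j\tr X_i\Big).
\end{equation}
The stabilizer of $\psi$ in $M$ is $H$, embedded diagonally, so $\pi_{N,\psi}$ is a representation of $H$. Conjugation by the center of $M$ shows that it does not depend on $\psi_0$. We write $\St$ for the Steinberg representation of $\GL(W)$, restricted to $H$, and $\St^j$ for its $j$-th tensor power.

Symplectic groups also admit even values of $k$, which gives a fifth case.
\begin{itemize}
\item[(S$'$)] $E=F$, $q$ is odd, $W$ is any orthogonal space, and $k=2j$.
\end{itemize}
Here $V=W^k$ has the form $\sum_{i\le j}(\langle v_i,v'_{k+1-i}\rangle-\langle v_{k+1-i},v'_i\rangle)$, and $G=\mathrm{Sp}(V)$, $M=\GL(W)^j$. The stabilizer of \eqref{psidef} is $H=\mathrm{O}(W)$.

Suppose that $F$ is finite. In each case $V$ can be identified with a field of degree $kn$ over $E$, in such a way that the multiplications lying in $G$ form a Coxeter torus $T$. Its order is $q^{kn}-1$ in case (L), $q^{kn}+1$ in case (U), and $q^{kn/2}+1$ otherwise. For a character $\theta$ of $T$ put
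\[
\pi_\theta=(-1)^{r(G)}R_T^G(\theta),
\]
where $r(G)$ is the semisimple $F$-rank and $R_T^G$ is Deligne--Lusztig induction. This virtual representation is irreducible and cuspidal when $\theta$ is in general position \cite{DL}. In the first four cases let $S$ be a Coxeter torus of $H$. Its centralizer in $G$ is a linear or unitary group in $k$ variables, and we choose $T$ inside it, so that $S\subseteq T$.

\begin{intTheorem}\label{finite_thm}
Let $F$ be finite and let $\theta$ be any character of $T$.
\begin{itemize}
\item[(I)] In cases (L), (S), (O) and (U),
\[
(\pi_\theta)_{N,\psi}\cong\pi_{\theta|_S}\otimes\St^{j}.
\]
\item[(II)] In case (S\/$'$),
\[
(\pi_\theta)_{N,\psi}\cong\big(\ind_{\{\pm1\}}^{H}\theta\big)\otimes\St^{j-1}.
\]
\end{itemize}
\end{intTheorem}

Case (L) is Theorem \ref{thmGH}, of which we obtain a short geometric proof.

Now let $F$ be local, in one of the first four cases, and let $Z$ be the center of $G$. Fix a lattice $L\subset W$, self-dual if $W$ carries a form. Let $K_H\subset H$ and $K_G\subset G$ be the stabilizers of $L$ and $L^k$. Their reductions are finite groups as above, and we inflate representations from these reductions.

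\begin{intTheorem}\label{zero_thm}
Let $F$ be local, in case (L), (S), (O) or (U). Suppose that $\theta$ and $\theta|_S$ are in general position, and let $\omega$ be a character of $Z$ that agrees with $\pi_\theta$ on $Z\cap K_G$. Then the supercuspidal representations $\pi=\ind_{ZK_G}^G\omega\pi_\theta$ and $\sigma=\ind_{ZK_H}^H\omega\pi_{\theta|_S}$ satisfy
\[
\pi_{N,\psi}\cong\sigma\otimes\St^j.
\]
\end{intTheorem}

Both sides are direct sums indexed by chains of lattices, and we match them term by term. The term of the constant chain is Theorem \ref{finite_thm}(I). The resulting formula \eqref{zero_formula} needs no hypothesis on $\theta|_S$. In arbitrary depth we prove the following.

\begin{intTheorem}\label{depth_thm}
Let $F$ be local, in case (L), (S) or (U), with $n,j\ge2$ and $(n,j)\ne(2,2)$. Let $\pi$ and $\sigma$ be any irreducible generic supercuspidal representations of $G$ and $H$ with the same central character $\omega$. Then
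\[
\pi_{N,\psi}\cong\sigma\otimes\St^j\cong C_c^\infty(H,\omega)^{\oplus\mathbb{N}},
\]
where $C_c^\infty(H,\omega)=\ind_Z^H\omega$.
\end{intTheorem}

This covers every supercuspidal representation of $\GL_{kn}(F)$ with $k\ge3$, $n\ge2$ and $kn>6$. The isomorphisms here are not canonical, and the statement is false for $j=1$ in case (L) (Remark \ref{shalika}). We do not treat positive depth in the excluded cases, nor cuspidal representations of finite classical groups that do not come from Coxeter tori.

\subsection{Structure of paper}
In \S\ref{unip_sec} we compute characters at unipotent elements. The basic formula holds for any connected reductive group $\mathbf G$ over $\bff_q$; bold letters denote algebraic groups and plain letters their rational points. Let $\mathbf P=\mathbf{MN}$ be a standard rational parabolic subgroup, and let $\beta_1,\ldots,\beta_j$ represent the Frobenius orbits of simple roots outside $\mathbf M$. The quotient of $\mathbf N$ by the root subgroups of level at least two is a linear representation of $\mathbf M$. Let $\lambda\neq0$ be a rational linear form on it, and put $\psi=\psi_1\circ\lambda$ for a nontrivial character $\psi_1$ of $\bff_q$. Let $Q_G$ be the Green function of a Coxeter torus and $X_M$ the Coxeter variety of $\mathbf M$ (see \S\ref{cox_sec}). Put
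\[
\phi_i(v)=\lambda\big(v\,x_{\beta_i}(1)\,v^{-1}\big),\qquad X_M^\lambda=\{v\in X_M\mid \phi_1(v)\cdots\phi_j(v)\ne0\},
\]
and let $\Lef(g,X)$ denote the Lefschetz number of $g$ on $H_c^*(X,\overline{\mathbb Q}_\ell)$.

\begin{intTheorem}\label{geom_thm}
Let $u$ be an element of the standard maximal unipotent subgroup of $M$ that fixes $\lambda$. Then
\[
\frac1{|N|}\sum_{x\in N}Q_G(ux)\overline{\psi}(x)=(-1)^j\Lef(u,X_M^\lambda).
\]
\end{intTheorem}

In \S\ref{char_sec} we return to classical groups and allow degenerate characters, which are needed over local fields. For nonzero endomorphisms $A_1,\ldots,A_j$ of $W$ put $\psi_A(x)=\psi_0(\sum_i\tr A_iX_i)$. An element $g=(g_1,\ldots,g_{j+1})$ of $M$ fixes $\psi_A$ if and only if $g_{i+1}A_i=A_ig_i$ for all $i$. In \S\ref{rel_sec} we attach to each proper subspace $D\subset W$ a representation $\St_D$ of its stabilizer, with $\St_0=\St$. We use the same symbol for a representation of a finite group and for its character.

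\begin{intTheorem}\label{char_thm}
Let $F$ be finite, in case (L), (S), (O) or (U). Suppose that $g\in M$ fixes $\psi_A$ and that all the $g_i$ have the same characteristic polynomial. Then the character $\Theta_A$ of $(\pi_\theta)_{N,\psi_A}$ satisfies
\[
\Theta_A(g)=\pi_{\theta|_S}(g_{j+1})\prod_{i=1}^j\St_{\ker A_i}(g_i).
\]
\end{intTheorem}

In case (L) with $j=1$, this module is described in a different form in \cite{BKK}. Theorems \ref{finite_thm}, \ref{zero_thm} and \ref{depth_thm} are proved in \S\ref{finite_sec}, \S\ref{zero_sec} and \S\ref{depth_sec}.

\section{Preliminaries}
\subsection{Coxeter varieties}\label{cox_sec}
Let $\mathbf G$ be connected reductive over $\bff_q$, with Frobenius $\Fr$. Fix opposite rational Borel subgroups $\mathbf B$ and $\mathbf B^-$, let $\mathbf U$ be the unipotent radical of $\mathbf B$, and let $x_\alpha$ parametrize the root subgroups. Let $\alpha_1,\ldots,\alpha_r$ represent the Frobenius orbits of simple roots, in any order. Then $c=s_{\alpha_1}\cdots s_{\alpha_r}$ is called a Coxeter element. The corresponding conjugacy class of rational maximal tori is independent of the choices. Put
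\[
X_G=\{v\in\mathbf U\mid v^{-1}\Fr(v)=x_{\alpha_1}(t_1)\cdots x_{\alpha_r}(t_r)\ \text{with all }t_i\ne0\}.
\]

\begin{Theorem}[Lusztig {\cite[2.5, 2.6]{Lu}}]\label{lusztig}
The map $v\mapsto v\mathbf B^-$ is an isomorphism of $X_G$ onto the Deligne--Lusztig variety $\{g\mathbf B^-\mid g^{-1}\Fr(g)\in\mathbf B^-c\,\mathbf B^-\}$.
\end{Theorem}

In particular, the Borel subgroups in this variety are opposite to every rational Borel subgroup, and $Q_G(u)=\Lef(u,X_G)$ for $u\in U$. For $\GL_n$ we take the simple roots in decreasing order. Then $v\mapsto[ve_n]$ identifies $X_G$ with the complement $\Omega$ of the rational hyperplanes in $\mathbb P^{n-1}$ \cite[2.2]{DL}.

We use the standard properties of Lefschetz numbers \cite[Ch.~10]{DM}. They are additive over partitions into locally closed pieces permuted by $g$, only the stable pieces contributing. They are multiplicative in products and unchanged in affine space bundles. On a quotient by a finite group they are obtained by averaging, and a connected group acts trivially on cohomology.

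For the rest of \S\ref{cox_sec} and in \S\ref{cusp_sec}, $F$ is finite and we are in one of the first four cases. Choose a basis $e_1,\ldots,e_n$ of $\mathbf W=W\otimes_E\overline{\bff}_q$ in which the two opposite Borel subgroups of $\mathbf H$ are upper and lower triangular. In case (O) we represent the last Frobenius orbit by the root in position $(n/2-1,n/2)$. For $v\in X_H$, let $\xi_v(w)$ be the first coordinate of $v^{-1}w$.

\begin{lem}\label{irrational}
If $v\in X_H$ and $0\ne w\in W$, then $\xi_v(w)\ne0$.
\end{lem}
\begin{proof}
The kernel of $\xi_v$ is the hyperplane of the flag $\mathcal F=(v\langle e_n\rangle\subset v\langle e_n,e_{n-1}\rangle\subset\cdots)$. Let $\Phi$ be the Frobenius of $\mathbf W$ over $E$. We claim that the relative position of $\mathcal F$ and $\Phi\mathcal F$ is a product of the simple transpositions $s_1,\ldots,s_{n-1}$, each taken once.

This is clear in case (L). In case (S), the simple reflections of $\mathbf H$ are $s_{n/2}$ and the $s_ls_{n-l}$ with $l<n/2$. In case (O), $c$ is the product of the $s_ls_{n-l}$ with $l<n/2$, and $\Phi$ contributes $s_{n/2}$ because it exchanges the lines of $e_{n/2}$ and $e_{n/2+1}$. In case (U), $\Phi$ induces $\Fr^2$. Since $n$ is odd, $c$ and $\Fr(c)$ involve complementary sets of transpositions, and the relative position is $c\,\Fr(c)$.

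By Theorem \ref{lusztig} for $\GL(W)$, the flag $\mathcal F$ is opposite to every rational flag. So its hyperplane contains no rational line.
\end{proof}

\subsection{Cuspidal characters}\label{cusp_sec}
For semisimple $s\in H$ write $G^s$, $H^s$, $N^s$ for the centralizers of $s$. Let $c_\theta(s)$ be the sum of $\theta(t)$ over the elements $t\in S$ that are conjugate to $s$ in $H$.

\begin{lem}\label{charlem}
If $s$ is not conjugate in $H$ to an element of $S$, then $\pi_\theta$ and $\pi_{\theta|_S}$ vanish at all elements with semisimple part $s$. Otherwise $E[s]$ is a field, and the pair $(G^s,H^s)$ belongs to one of the four cases, with $W$ viewed over $E[s]$. For unipotent $u\in G^s$ and $u'\in H^s$ we then have
\[
\pi_\theta(su)=(-1)^{r(G)}c_\theta(s)Q_{G^s}(u),\qquad
\pi_{\theta|_S}(su')=(-1)^{r(H)}c_\theta(s)Q_{H^s}(u').
\]
\end{lem}
\begin{proof}
We may assume that $s$ is not a scalar. Suppose that $s$ is conjugate in $G$ to an element of $T$. Then $E[s]$ is a field, say of degree $d$ over $E$. Outside case (L), the adjoint involution sends $s$ to $s^{-1}\ne s$. So the involution of the field $V$ is nontrivial on its subfield of degree $d$, which forces $kn/d$ to be odd. Hence $G^s$ and $H^s$ are linear groups over $E[s]$, or unitary groups in an odd number of variables. Their Coxeter tori are exactly the Coxeter tori of $G$ and $H$ that contain $s$. In particular $s$ is conjugate in $H$ to an element of $S$, and we may assume that $s\in S$.

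By the character formula \cite[Thm.~4.2]{DL}, it remains to show that an element $t\in T$ conjugate to $s$ in $G$ lies in $S$ and is conjugate to $s$ in $H$. Such a $t$ is a Galois conjugate of $s$, so it is a power of $s$ and lies in $S$. Hermitian spaces of equal dimension over a finite field are isometric, so $t=ysy^{-1}$ for an isometry $y$ of $W$ (an automorphism, in case (L)). Only case (O) needs more. There the centralizer of $s$ in $\mathrm O(V)$ lies in $G$, so $(\det y)^k=1$. Since $k$ is odd, $y\in H$.
\end{proof}

\subsection{Relative Steinberg representations}\label{rel_sec}
Let $E$ be finite and let $D\subsetneq W$ be a subspace. Let $\mathcal T(D)$ be the poset of subspaces $Y\subsetneq W$ with $Y\not\subseteq D$. It has dimension $n-2$. Define
\[
\St_D=\widetilde H_{n-2}(\mathcal T(D),\mathbb C).
\]
For $D=0$ this is the Steinberg representation. For $g\in\GL(W)$, let $\mu_g(Y)$ be the M\"obius number of the interval $[Y,W]$ in the lattice of $g$-stable subspaces, and put $\mu_g(Y)=0$ if $Y$ is not stable. Thus $\sum_Y\mu_g(Y)=0$. The number $\mu_g(Y)$ vanishes unless $Y$ is an intersection of maximal stable subspaces. So for unipotent $u$, and $Y$ of codimension $d$,
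\begin{equation}\label{mobius}
\mu_u(Y)=\begin{cases}(-1)^d|E|^{\binom d2}&\text{if }Y\supseteq(u-1)W,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{lem}\label{rel_lem}
The reduced homology of $\mathcal T(D)$ is concentrated in degree $n-2$. If $gD=D$, then
\begin{equation}\label{rel_char}
\St_D(g)=(-1)^n\sum_{Y\subseteq D}\mu_g(Y).
\end{equation}
If $D=\langle e_1,\ldots,e_{n-1}\rangle\subset E^n$, then $\St_D$ contains every non-degenerate character of the upper unitriangular group.
\end{lem}
\begin{proof}
The first claim is of a well-known kind (cf.\ \cite{WW}). The subsets of $W\setminus D$ that do not span $W$ form a simplicial complex. It contains all subsets of size at most $n-1$, so it is $(n-3)$-connected. Taking spans maps its faces to $\mathcal T(D)$, and the faces with span contained in a given $Y$ form a nonempty simplex. This map is therefore a homotopy equivalence \cite[Prop.~1.6]{Q}.

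By the Hopf trace formula, $(-1)^n\St_D(g)$ is the reduced Euler characteristic of $\mathcal T(D)^g$. By Hall's theorem this is $-\sum_{Y\not\subseteq D}\mu_g(Y)$, which gives \eqref{rel_char}.

In the last claim, let $u$ be upper unitriangular with $d$ Jordan blocks. By \eqref{mobius}, \eqref{rel_char} and the $q$-binomial theorem, $\St_D(u)=(-1)^{n-1}\prod_{i=1}^{d-1}(1-|E|^i)$. By Green's formula \cite[Thm.~2.1]{GH}, this is the value at $u$ of any cuspidal character of $\GL_n(E)$. Cuspidal representations are generic, and the claim follows.
\end{proof}

\subsection{The Steinberg representation over a local field}
Let $E$ be local, with integers $\oo$ and uniformizer $\varpi$, and write $\overline L=L/\varpi L$. We call a lattice $L'$ \emph{primitive} in $L$ if $L'\subseteq L$ and $L'\not\subseteq\varpi L$. Each homothety class has exactly one such member. Let $D(L',L)$ be the kernel of $\overline{L'}\to\overline L$, where $L'$ is first scaled to be primitive.

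By Borel and Serre \cite{BS}, $\St=H_c^{n-1}(\mathcal B,\mathbb C)$, where $\mathcal B$ is the building of homothety classes of lattices in $W$. A complete flag in $\overline{L'}$ determines a chamber containing $L'$, with ordered vertices. So for every $D\subsetneq\overline{L'}$ we have natural maps $\St_D\to C_c^{n-1}(\mathcal B)\to\St$. Denote the image by $\St(L',D)$. Then $g\St(L',D)=\St(gL',gD)$ for $g\in\GL(W)$.

\begin{prop}\label{st_dec}
For any lattice $L$ we have $\St=\bigoplus_{L'}\St(L',D(L',L))$, where $L'$ runs over the lattices primitive in $L$. Each map $\St_{D(L',L)}\to\St$ is injective.
\end{prop}
\begin{proof}
Represent the vertices of $\mathcal B$ by primitive lattices. The primitive members of a periodic lattice chain form one period, so a simplex is a chain of primitive lattices $L_0\supsetneq\cdots\supsetneq L_r\supsetneq\varpi L_0$. Call $L_0$ its leading vertex. The simplices with leading vertex $L'$ correspond to the chains, possibly empty, in $\mathcal T(D(L',L))$.

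Let $C_m\subset C_c^*(\mathcal B)$ be spanned by the simplices whose leading vertex has colength at most $m$ in $L$. Adding a vertex can only enlarge the leading vertex, so $C_m$ is a subcomplex. The quotient $C_m/C_{m-1}$ is the sum, over $L'$ of colength $m$, of the reduced cochain complexes of $\mathcal T(D(L',L))$, shifted by one. By Lemma \ref{rel_lem} its cohomology lies in degree $n-1$. Hence the spaces $H^{n-1}(C_m)$ form an exhaustive filtration of $\St$ with quotients $\bigoplus_{L'}\widetilde H^{n-2}(\mathcal T(D(L',L)))$. In a finite complex the top cycles are the orthogonal complement of the coboundaries, so they map isomorphically onto top cohomology. The spaces $\St_{D(L',L)}$ therefore split the filtration.
\end{proof}

Let $\mathcal C$ be the set of chains $\mathbf L=(L_1,\ldots,L_j)$ in which $L_i$ is primitive in $L_{i+1}$, where $L_{j+1}=L$. Decompose the last factor of $\St^j$ with respect to $L$, the preceding one with respect to $L_j$, and so on. This gives
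\begin{equation}\label{power_dec}
\St^j=\bigoplus_{\mathbf L\in\mathcal C}\St_{\mathbf L},\qquad \St_{\mathbf L}=\bigotimes_{i=1}^j\St\big(L_i,D(L_i,L_{i+1})\big).
\end{equation}

\subsection{Compact induction}
Let $F$ be local. Let $J\supseteq Z$ be an open subgroup of $G$, compact modulo $Z$, and let $\Lambda$ be a finite-dimensional representation of $J$ on which $Z$ acts by $\omega$. Since $\ind_J^G\Lambda=\mathbb C[G]\otimes_{\mathbb C[J]}\Lambda$, restricting to $HN$ and taking coinvariants gives
\begin{equation}\label{mackey}
(\ind_J^G\Lambda)_{N,\psi}\cong\bigoplus_{g\in HN\backslash G/J}\ind_{R_g}^H\rho_g .
\end{equation}
Here $R_g$ is the image of $HN\cap gJg^{-1}$ in $H$, and $\rho_g$ is the space of $\psi$-coinvariants of $N\cap gJg^{-1}$ in the conjugate of $\Lambda$. If $h\in H$, $x\in N$ and $hx\in gJg^{-1}$, then $h$ acts on $\rho_g$ by $\psi(x)^{-1}\Lambda(g^{-1}hxg)$.

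Let $\mathcal R_\omega$ be the category of representations of $H$ on which $Z$ acts by $\omega$. An object that is compactly induced from an open subgroup, containing $Z$ and compact modulo $Z$, is projective. So \eqref{mackey} is projective and has countable dimension.

\subsection{Sums of regular nilpotent matrices}
The next lemma is a form of the additive Deligne--Simpson problem (see \cite{Ko}). Recall that a regular nilpotent matrix preserves a unique complete flag.

\begin{lem}\label{ds}
Let $E$ be infinite, $n\ge2$, $r\ge3$ and $(n,r)\ne(2,3)$. There are regular nilpotent matrices $f_1,\ldots,f_r\in M_n(E)$ with sum zero, whose flags are pairwise opposite and are simultaneously preserved only by scalar matrices.
\end{lem}
\begin{proof}
Choose $r$ pairwise opposite flags such that, in a basis adapted to any two of them, the line and the hyperplane of any third have all coordinates nonzero. These are nonempty Zariski open conditions. A matrix that preserves two of the flags, and either the line or the hyperplane of a third, is a scalar. As $r\ge4$ or $n\ge3$, only scalars preserve all the flags, even if one subspace is deleted from one of them.

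Let $\mathfrak n_i$ be the nilradical of the $i$-th flag, and let $\mathcal Y$ be the kernel of the sum map $\bigoplus_i\mathfrak n_i\to M_n(E)$. Suppose that a simple root coordinate $\alpha$ of some $\mathfrak n_l$ vanishes on $\mathcal Y$. Then there is a matrix $B$ with $\alpha(f_l)=\tr(B\sum_if_i)$ on all of $\bigoplus_i\mathfrak n_i$. This $B$ is orthogonal to $\mathfrak n_i$ for $i\ne l$ and to $\ker\alpha$. So it preserves all the flags, apart from one subspace of the $l$-th. Hence $B$ is a scalar and $\alpha=0$, a contradiction. Since $E$ is infinite, some point of $\mathcal Y$ has all its simple root coordinates nonzero.
\end{proof}

\section{Calculation of the Character at Unipotent Elements}\label{unip_sec}
\subsection{Proof of Theorem \ref{geom_thm}}
We start from Lusztig's description of $X_G/N$ \cite[\S2]{Lu}. Bonnaf\'e and Rouquier \cite{BR} used it to treat Gelfand--Graev representations, which correspond to $\mathbf P=\mathbf B$.

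Order the simple roots so that $\beta_1,\ldots,\beta_j$ come first. Write an element of $\mathbf U$ as $yv$, with $y\in\mathbf N$ and $v\in\mathbf U\cap\mathbf M$. Then $yv\in X_G$ if and only if $v\in X_M$ and
\[
y^{-1}\Fr(y)=v\,x_{\beta_1}(t_1)\cdots x_{\beta_j}(t_j)\,v^{-1}\qquad\text{with all }t_i\neq0 .
\]
By Lang's theorem, $X_G$ is an $N$-torsor over $X_M\times\mathbb G_m^j$. Put $z=\lambda(y)$. The quotient of $X_G$ by the kernel of the surjection $\lambda:N\to\bff_q$ is
\[
X'=\Big\{(v,t,z)\in X_M\times\mathbb G_m^j\times\mathbb A^1\ \Big|\ z^q-z=\sum_it_i\phi_i(v)\Big\}.
\]
On $X'$ the element $u$ acts by $v\mapsto uv$, preserving each $\phi_i$, and $a\in\bff_q$ acts by $z\mapsto z+a$. The left side of the theorem equals
\begin{equation}\label{average}
\frac1q\sum_{a\in\bff_q}\overline{\psi_1}(a)\,\Lef\big((u,a),X'\big).
\end{equation}
Partition $X'$ according to the set of $i$ with $\phi_i(v)=0$. If this set is nonempty, the piece has a factor $\mathbb G_m$ with trivial action, so its Lefschetz numbers vanish. On the remaining piece we replace $t_i$ by $t_i\phi_i(v)$. It becomes $X_M^\lambda\times X_0$, where
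\[
X_0=\{(t,z)\in\mathbb G_m^j\times\mathbb A^1\mid z^q-z=t_1+\cdots+t_j\}.
\]
We compute $\Lef(a,X_0)$ by inclusion and exclusion, letting each $t_i$ be either unrestricted or zero. If some $t_i$ is unrestricted, the variety is an affine space. Its Lefschetz numbers are all $1$, and it contributes nothing to \eqref{average}. If all $t_i$ are zero, the variety is $\bff_q$ with its regular action, and it comes with the sign $(-1)^j$. So \eqref{average} equals $(-1)^j\Lef(u,X_M^\lambda)$. \qed

\subsection{The classical groups}
\begin{prop}\label{unip_prop}
Let $F$ be finite, in case (L), (S), (O) or (U). If $u=(u_1,\ldots,u_{j+1})\in M$ is unipotent and fixes $\psi_A$, then
\[
\frac1{|N|}\sum_{x\in N}Q_G(ux)\overline{\psi_A}(x)=Q_H(u_{j+1})\prod_{i=1}^j\ \sum_{Y\subseteq\ker A_i}\mu_{u_i}(Y).
\]
\end{prop}
\begin{proof}
After conjugating $u$ and $\psi_A$ in $M$, we may apply Theorem \ref{geom_thm}. We have $X_M=\Omega^j\times X_H$, where $\Omega\subset\mathbb P(\mathbf W)$ is the complement of the $E$-rational hyperplanes. (In case (U), we choose the simple roots of $\GL(W)^j$ in the first $j$ blocks.) For $\beta_i$ we take the root in position $(n,1)$ of the block $X_i$. Up to a nonzero constant,
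\[
\phi_i(v)=\xi_{v_{i+1}}(A_iv_ie_n).
\]
Let $X'$ be the variety of those $(v_2,\ldots,v_{j+1})$ for which $\phi_2,\ldots,\phi_j$ are nonzero. For a subspace $Y\subseteq W$ put
\[
X_Y=\{([y],v')\in\mathbb P(Y\otimes_E\overline{\bff}_q)\times X'\mid \xi_{v_2}(A_1y)\ne0\}.
\]
If $Y\subseteq\ker A_1$, this is empty. Otherwise Lemma \ref{irrational} shows that $\xi_{v_2}\circ A_1$ is nonzero on $Y$ for every $v_2$. Then $X_Y$ is an affine space bundle over $X'$, and $\Lef(u,X_Y)=\Lef(u,X')$ whenever $u_1Y=Y$.

Partition $X_W$ according to the smallest rational subspace containing $y$. The piece where this subspace is $W$ is $X_M^\lambda$. M\"obius inversion in the lattice of $u_1$-stable subspaces gives
\begin{equation}\label{peel}
\Lef(u,X_M^\lambda)=\sum_{Y\not\subseteq\ker A_1}\mu_{u_1}(Y)\,\Lef(u,X')=-\sum_{Y\subseteq\ker A_1}\mu_{u_1}(Y)\,\Lef(u,X').
\end{equation}
After $j$ such steps we reach $\Lef(u_{j+1},X_H)=Q_H(u_{j+1})$. The $j$ minus signs cancel the sign in Theorem \ref{geom_thm}.
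\end{proof}

\section{Calculation of the Character $\Theta_A$}\label{char_sec}
We now prove Theorem \ref{char_thm}. Let $g=su$ be the Jordan decomposition. The semisimple parts of the $g_i$ are conjugate in $\GL(W)$. After conjugating $g$ and $\psi_A$ by $\GL(W)^j$, we may assume that $s$ lies in the diagonal subgroup $H$.

The semisimple part of an element of $gN$ lies in $sN$, so it is conjugate to $s$ under $N$ by the Schur--Zassenhaus theorem. The elements of $gN$ with semisimple part $s$ form $gN^s$. Hence $gN$ is the disjoint union of the $[N:N^s]$ conjugates of $gN^s$ under $N$. Since $g$ fixes $\psi_A$, the function $gx\mapsto\psi_A(x)$ is invariant under this conjugation. Therefore
\[
\Theta_A(g)=\frac1{|N|}\sum_{x\in N}\pi_\theta(gx)\overline{\psi_A}(x)=\frac1{|N^s|}\sum_{x\in N^s}\pi_\theta(sux)\overline{\psi_A}(x).
\]
If $s$ is not conjugate into $S$, both sides of the theorem vanish by Lemma \ref{charlem}. Otherwise the $A_i$ are linear over the field $E[s]$. The restriction of $\psi_A$ to $N^s$ has the same form as $\psi_A$, with $\psi_0$ composed with the trace of $E[s]/E$. The $u_i$-stable $E[s]$-subspaces of $W$ are exactly the $g_i$-stable $E$-subspaces. So Lemma \ref{charlem} and Proposition \ref{unip_prop}, applied to $G^s$, give
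\[
\Theta_A(g)=(-1)^{r(G)}c_\theta(s)\,Q_{H^s}(u_{j+1})\prod_{i=1}^j\ \sum_{Y\subseteq\ker A_i}\mu_{g_i}(Y).
\]
Since $r(G)=r(H)+jn$, the theorem follows from Lemma \ref{charlem} and \eqref{rel_char}. \qed

\section{Proof of Theorem \ref{finite_thm}}\label{finite_sec}
Part (I) is Theorem \ref{char_thm} with every $A_i$ equal to the identity.

We turn to part (II), where $r(G)=jn$. Let $\Theta$ be the character of $(\pi_\theta)_{N,\psi}$. Every eigenvalue of an element of $H$ has even multiplicity on $V$. As in the proof of Lemma \ref{charlem}, the eigenvalues of an element of $T\setminus\{\pm1\}$ have odd multiplicity. So $\Theta$ is supported on the elements $\pm u$ with $u$ unipotent, and $\Theta(\pm u)=\theta(\pm1)\Theta(u)$.

Choose a basis of $W$ in which $u$ is upper triangular, and apply Theorem \ref{geom_thm}. Now $X_M=\Omega^j$, and $\phi_1,\ldots,\phi_{j-1}$ are as in Proposition \ref{unip_prop}. The root vector of $\beta_j$ is the block $w\mapsto\langle w,e_n\rangle e_n$, so $\phi_j(v)=\langle y,y\rangle$ with $y=v_je_n$. Using \eqref{peel} $j-1$ times, we get
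\[
\Theta(u)=\St(u)^{j-1}b(u),\qquad b(u)=(-1)^{n+1}\Lef\big(u,\{[y]\in\Omega\mid\langle y,y\rangle\ne0\}\big).
\]
We must show that $b(u)=0$ for $u\ne1$ and that $b(1)=|H|/2$.

For a $u$-stable subspace $Y$, let $\rk Y$ be the rank of the form on $Y$. The complement of the quadric in the projective space of $Y$ has Euler characteristic $1$ if $\rk Y$ is odd, and $0$ otherwise. Since $u$ has odd order, it lies in the identity component of the isometry group of $Y$, so this is also its Lefschetz number. Apply M\"obius inversion and \eqref{mobius}, and put $D=Y^\perp$. As $\sum_Y\mu_u(Y)=0$ and $\rk Y+\rk D\equiv n\pmod2$, we find
\begin{equation}\label{bsum}
2b(u)=\sum_{D\subseteq\ker(u-1)}(-1)^{\dim D+\rk D}q^{\binom{\dim D}2}.
\end{equation}

If $u\ne1$, choose $z\ne0$ in $\ker(u-1)\cap(u-1)W$. It lies in the radical of $\ker(u-1)$, so $\rk D$ depends only on $D'=D+\langle z\rangle$. If $\dim D'=d$, the term $D=D'$ cancels the terms of the $q^{d-1}$ complements of $z$ in $D'$. Hence $b(u)=0$.

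Taking $j=1$ and $\theta=1$, we now see that $2b(1)/|H|=\langle\Theta,1\rangle$ is an integer. Fix $n$ and the Witt index of $W$. By Witt's theorem and the order formulas for orthogonal groups, the number of subspaces of given dimension and rank is a rational function of $q$. So is $2b(1)/|H|$. As $q\to\infty$, the term $D=W$ and the non-degenerate hyperplanes each contribute $(1+o(1))q^{\binom n2}$ to \eqref{bsum}, and the rest is of lower order. Also $|H|\sim2q^{\binom n2}$. An integer-valued rational function with limit $1$ is identically $1$, so $b(1)=|H|/2$. \qed

\section{Proof of Theorem \ref{zero_thm}}\label{zero_sec}
We reduce to the residue field by Mackey's formula, as is usual in depth zero; see \cite{CM} for such a use of Prasad's theorem. Normalize $\psi_0$ to be trivial on $\varpi\oo$ and nontrivial on $\oo$, and apply \eqref{mackey} with $J=ZK_G$.

Since $G=PK_G$, the double cosets have representatives $g=(g_1,\ldots,g_j,1)\in M$. They correspond to the $K_H$-orbits of tuples of lattices $L_i=g_iL$, $1\le i\le j$. Put $L_{j+1}=L$. Then $R_g=ZK_{\mathbf L}$, where $K_{\mathbf L}$ is the stabilizer of the tuple in $K_H$.

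On $N\cap gK_Gg^{-1}$ the blocks $X_i$ range independently over $\Hom(L_{i+1},L_i)$. On the kernel of reduction, which acts trivially in $\pi_\theta$, they range over $\varpi\Hom(L_{i+1},L_i)$. So $\rho_g=0$ unless $\tr X\in\oo$ for all $X\in\Hom(L_{i+1},L_i)$, that is, unless $L_i\subseteq L_{i+1}$ for all $i$. In that case
\[
\rho_g=\omega\,(\pi_\theta)_{N,\psi_A},
\]
where the module is formed over the residue field and $A_i:\overline{L_i}\to\overline{L_{i+1}}$ is induced by the inclusion. If some $A_i=0$, this vanishes because $\pi_\theta$ is cuspidal. So only the chains $\mathbf L\in\mathcal C$ contribute.

An element $h\in K_{\mathbf L}$ has the same characteristic polynomial on every $\overline{L_i}$, namely the reduction of its characteristic polynomial on $W$. Theorem \ref{char_thm} therefore applies, and with Proposition \ref{st_dec} it gives
\begin{equation}\label{zero_formula}
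\pi_{N,\psi}\cong\bigoplus_{\mathbf L\in K_H\backslash\mathcal C}\ind_{ZK_{\mathbf L}}^H\big(\omega\pi_{\theta|_S}\otimes\St_{\mathbf L}\big).
\end{equation}
We have not yet used the hypothesis on $\theta|_S$. Each inducing representation in \eqref{zero_formula} is a true representation, even if $\pi_{\theta|_S}$ is virtual. When $\theta|_S$ is in general position, \eqref{power_dec} turns the right side into
\[
\ind_{ZK_H}^H\big(\omega\pi_{\theta|_S}\otimes\St^j\big)\cong\sigma\otimes\St^j,
\]
as required. \qed

\begin{Rem}\label{shalika}
In case (L) take $j=1$, $n\ge2$, $\omega=1$ and $\theta$ of order $q^n+1$. Then $\theta$ is regular and $\theta|_S=1$. The constant chain in \eqref{zero_formula} contributes the representation induced from $\pi_{1}\otimes\St=\ind_S^{\GL_n(\bff_q)}1$ \cite[Prop.~7.3]{DL}. So $\pi_{N,\psi}$ has a trivial quotient, whereas $\Hom_H(\sigma\otimes\St,1)=\Hom_H(\sigma,\St)=0$ for every supercuspidal $\sigma$. Thus Theorem \ref{depth_thm} does not extend to $j=1$.
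\end{Rem}

\section{Proof of Theorem \ref{depth_thm}}\label{depth_sec}
Call $\Pi\in\mathcal R_\omega$ \emph{large} if it is projective, has countable dimension, and has a direct summand $\bigoplus_{m\ge1}\ind_{ZR_m}^H\omega$, where the $R_m$ are compact open subgroups tending to $\{1\}$ and $\omega$ is extended trivially to $R_m$. Decomposing $C_c^\infty(H,\omega)$ under a compact open subgroup acting on the other side shows that $C_c^\infty(H,\omega)^{\oplus\mathbb N}$ is large. The following is Eilenberg's swindle (cf.\ \cite{Ba}).

\begin{lem}\label{swindle}
Any two large representations $\Pi$ and $\Pi'$ are isomorphic.
\end{lem}
\begin{proof}
A smooth vector is fixed by all but finitely many $R_m$. Assigning distinct indices $m$ to the vectors of a basis, we see that $\Pi$ maps onto every object of countable dimension. In particular it maps onto $\Pi'^{\,\oplus\mathbb N}$, and this surjection splits. Hence $\Pi\cong\Pi\oplus\Pi'$. By symmetry $\Pi'\cong\Pi\oplus\Pi'$.
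\end{proof}

It remains to show that $\pi_{N,\psi}$ and $\sigma\otimes\St^j$ are large.

\subsection{A family of elements of $M$}
Choose a basis of $W$ in which the form, if there is one, is antidiagonal. The upper unitriangular matrices then give maximal unipotent subgroups $U_H\subset H$ and $U_G\subset G$. Let $e_{lm}$ be the matrix units and put $f=\sum_le_{l+1,l}$.

Every non-degenerate character of $U_H$ has the form $y\mapsto\psi_0(\tr f'y)$, where $f'=\sum_lc_le_{l+1,l}$ and all $c_l\ne0$. Indeed, in cases (S) and (U) the entry $y_{n-l,n-l+1}$ is a fixed multiple of $y_{l,l+1}$ or of its conjugate, so a coefficient may be shared between the two. Given such an $f'$, define functions on $\GL(W)$ by
\[
\Psi_i(y)=\psi_0(\tr fy)\quad(i\le j),\qquad\Psi_{j+1}(y)=\psi_0(\tr f'y).
\]

\begin{lem}\label{family}
There are elements $g(t)=(g_1,\ldots,g_{j+1})\in M$, for $t\in F^*$, with the following properties. For $h\in H$ write $y_i=g_i^{-1}hg_i$, and let $t\to0$.
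\begin{itemize}
\item[(a)] $A_i:=g_{i+1}^{-1}g_i$ tends to $e_{1n}$, for $i\le j$.
\item[(b)] $\prod_{i=1}^{j+1}\Psi_i(y_i)=1$ for all $h$ and $t$.
\item[(c)] For a fixed compact set $C\subset\GL(W)$, the elements $h$ with all $y_i\in C$ tend to $1$ in $H/Z$, uniformly.
\item[(d)] If $h\to1$, the entries of $y_i$ on and below the diagonal tend to those of the identity matrix.
\end{itemize}
\end{lem}
\begin{proof}
Take $f_1,\ldots,f_{j+1}$ from Lemma \ref{ds}, conjugated so that $f_{j+1}=f'$. Write $f_i=\gamma_if\gamma_i^{-1}$ for $i\le j$, and put $\gamma_{j+1}=1$. Let
\[
a=\mathrm{diag}(t^{n-1},t^{n-3},\ldots,t^{1-n})\in H,\qquad g_i=z_i\gamma_ia,
\]
with scalars $z_i\in E^*$ and $z_{j+1}=1$. The map $y\mapsto a^{-1}ya$ multiplies the entry in position $(l,m)$ by $t^{2(l-m)}$. This gives (d). It also gives (b), because $\prod_i\Psi_i(y_i)=\psi_0(t^{-2}\tr\sum_if_ih)$.

Consecutive flags are opposite, so $(\gamma_{i+1}^{-1}\gamma_i)_{1n}\ne0$. Choosing the $z_i$ so that $(A_i)_{1n}=1$, we obtain (a).

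In (c), the entries of each $\gamma_i^{-1}h\gamma_i$ above the diagonal are $O(t^2)$. By Lemma \ref{ds}, the linear map that records these entries has only the scalars in its kernel. So $h=z+O(t^2)$ with $z\in E$. As $\det h=\det y_1$, the scalar $z$ stays in a compact subset of $E^*$. This proves (c) in case (L). In the other cases $h$ is an isometry, so every limit point of $z$ is a scalar isometry and lies in $Z$.
\end{proof}

\subsection{The module $\pi_{N,\psi}$ is large}\label{pi_large}
Every irreducible supercuspidal representation of $G$ or $H$ is compactly induced from a finite-dimensional representation of an open subgroup that is compact modulo $Z$. This is due to Bushnell and Kutzko \cite{BK} in case (L), and to Stevens \cite{St} in the other cases, where $q$ is odd. Write $\pi=\ind_J^G\Lambda$.

For $y=(y_i)\in M$ and $x\in N$ put
\[
\Psi(yx)=\prod_{i=1}^{j+1}\Psi_i(y_i)\cdot\psi_0\Big(\sum_{i=1}^j(X_i)_{n1}\Big).
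\]
This is a locally constant function on $P$ whose restriction to $U_G$ is a non-degenerate character. Every non-degenerate character is conjugate under the diagonal torus of $\GL(W)^j$ to one of this form. So we may choose $f'$ such that $\pi_{U_G,\Psi}\ne0$. By Mackey's formula, after conjugating $(J,\Lambda)$ there is a linear form $\ell\ne0$ on $\Lambda$ with
\begin{equation}\label{equiv}
\ell\circ\Lambda(p)=\Psi(p)\,\ell
\end{equation}
for all $p\in J\cap U_G$. The set of $p\in J\cap P$ satisfying \eqref{equiv} is open in $P$.

Consider the summand of \eqref{mackey} for $g=g(t)$. By (c), $R_g=ZR'$ for compact open subgroups $R'$ that tend to $\{1\}$ as $t\to0$. For $h\in R'$, let $p=yx$ be any element of $J\cap P$ with Levi component $y=g^{-1}hg$. These elements lie in the compact group $\{p\in J\mid|\det p|=1\}$. By (d), their limit points as $t\to0$ lie in $J\cap U_G$. So they all satisfy \eqref{equiv} when $t$ is small. As $x$ is bounded, (a) and (b) give, for small $t$,
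\[
\psi(gxg^{-1})=\psi_0\Big(\sum_i\tr A_iX_i\Big)=\psi_0\Big(\sum_i(X_i)_{n1}\Big)=\Psi(p).
\]
Taking $h=1$, we see that $\ell$ factors through $\rho_g$. Taking general $h$, we see that $\ell$ is $R'$-invariant. So $\ind_{ZR'}^H\omega$ is a direct summand of $\ind_{R_g}^H\rho_g$. The volume of $R_g/Z$ depends only on the double coset of $g$ and tends to $0$, so infinitely many double cosets occur. Hence $\pi_{N,\psi}$ is large.

\subsection{The module $\sigma\otimes\St^j$ is large}
Now write $\sigma=\ind_J^H\Lambda$. Choose $f'$, $(J,\Lambda)$ and $\ell\neq0$ so that $\ell\circ\Lambda(y)=\Psi_{j+1}(y)\ell$ for $y\in J\cap U_H$. The representation $\sigma\otimes\St^j=\ind_J^H(\Lambda\otimes\St^j)$ is projective and has countable dimension.

We use \eqref{power_dec} with $L=\oo^n$, viewing $\mathcal C$ as the set of $j$-tuples of homothety classes. The group $J$ need not fix the class of $L$. So let $\mathcal C'$ be the set of tuples for which $D(L_j,yL)$ is independent of $y\in J$. This set is stable under $J$, and $y\St_{\mathbf L}=\St_{y\mathbf L}$ for $\mathbf L\in\mathcal C'$. Since $\St^j$ is semisimple over $J$, the representation $\sigma\otimes\St^j$ has the direct summand
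\begin{equation}\label{tensor_sum}
\bigoplus_{\mathbf L\in J\backslash\mathcal C'}\ind_{J_{\mathbf L}}^H(\Lambda\otimes\St_{\mathbf L}),
\end{equation}
where $J_{\mathbf L}$ is the stabilizer of $\mathbf L$.

Take $L_i=g_{j+1}^{-1}g_iL$ with $t$ small, and use $g_{j+1}^{-1}g_i$ to identify $L_i$ with $L$. By (a), each $D(L_i,L_{i+1})$ is the hyperplane $D=\langle e_1,\ldots,e_{n-1}\rangle$. The same holds for $D(L_j,yL)$ for all $y\in J$, since $y^{-1}A_j$ tends to $y^{-1}e_{1n}$ uniformly on a compact set of representatives of $J/Z$. So $\mathbf L\in\mathcal C'$.

Put $R=g_{j+1}J_{\mathbf L}g_{j+1}^{-1}$. Up to a factor in $Z$, an element $h\in R$ has $y_i\in\GL_n(\oo)$ for $i\le j$, and $y_{j+1}\in J$ with unit determinant. By (c), $R=ZR'$ with $R'$ tending to $\{1\}$. Let $h\in R'$, with $t$ small. By (d), the reductions of $y_1,\ldots,y_j$ are upper unitriangular. Lemma \ref{rel_lem} provides a nonzero linear form on $\St_D$ on which each such $y_i$ acts by $\Psi_i(y_i)$. The compactness argument of \S\ref{pi_large} shows that $y_{j+1}$ acts on $\ell$ by $\Psi_{j+1}(y_{j+1})$. By (b), the tensor product of these linear forms is $R'$-invariant.

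So the term of $\mathbf L$ in \eqref{tensor_sum} has $\ind_{ZR'}^H\omega$ as a direct summand. As before, infinitely many orbits occur, and $\sigma\otimes\St^j$ is large. Theorem \ref{depth_thm} now follows from Lemma \ref{swindle}. \qed

\end{document}
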